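\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Spec}{\mathbf{Spec}}
\newcommand{\Ch}{\mathrm{Ch}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conji}{Conjecture}
\newtheorem*{thmi}{Theorem}
\newtheorem*{cori}{Corollary}

\title{Hodge classes and Chern classes of singular varieties}
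\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the Hodge conjecture for singular varieties in the form proposed by Arapura and Kang, as well as its refinement by the infinitesimal Hodge filtration, in every codimension $p\geq 2$. The counterexamples are projective varieties over $\QQ$, which are rational and have rational singularities. For $p=2$, all of their cohomology in degree $4$ lies in the second step of the infinitesimal filtration, while Chern classes span a subspace of arbitrarily large codimension. The obstruction comes from the Hodge filtration of derived de Rham cohomology, and no fixed truncation of the cotangent complex suffices to detect it.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

For a complex projective variety $X$, let $\Ch^p(X)\subset H^{2p}(X,\QQ)$ be the subspace spanned by the monomials of weight $p$ in the Chern classes of algebraic vector bundles. When $X$ is smooth, the Hodge conjecture predicts that $\Ch^p(X)$ consists of the rational classes lying in $F^p$. This work is about the singular case, where the first difficulty is to decide which filtration $F$ should appear in the statement.

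The Hodge filtration of Deligne does not work. Bloch gave a counterexample for $p=2$ (see \cite[Appendix A]{ja}), and Barbieri-Viale and Srinivas gave one for $p=1$ (see \cite{bvs}). The first rests on Mumford's theorem on zero-cycles, and so on points which are transcendental over $\QQ$. The second was explained by Arapura and Kang in \cite{ak}. They observed that Chern classes lift to the hypercohomology of the truncated complex of K\"ahler differentials $\Omega_X^{\geq p}$, and therefore lie in a smaller filtration $F^p_K$. Their version of the Hodge conjecture asks that this condition be sufficient. We state it over $\overline{\QQ}$, where Bloch's construction is not available.

\begin{conji}
If $X$ is a projective variety defined over $\overline{\QQ}$, then
$$\Ch^p(X)=H^{2p}(X,\QQ)\cap F^p_KH^{2p}(X,\CC).$$
\end{conji}

Two further filtrations contain the Chern classes. One is the \emph{infinitesimal} filtration $F_{inf}$, whose constraints on Chern classes are studied in \cite{inf}. The other is the \emph{derived} filtration $F_{der}$, which Bhatt suggested for the same purpose in \cite[\S 5]{bh}. They satisfy $F_{der}\subset F_{inf}\subset F_K$, so each gives a weaker form of the conjecture. Our main result shows that the form given by $F_{inf}$ is already false.

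\begin{thmi}[Thm. \ref{t1}]
Let $m,r\geq 1$ be integers. There exists a normal projective variety $X$ over $\QQ$, rational and with rational singularities, with the following properties.
\begin{enumerate}
\item One has $H^4(X,\OO_X)=0$, and $H^3(X,\tau_{\geq -l}\LL_X)=0$ for $0\leq l\leq m$. In particular $F^2_{inf}H^4(X,\CC)=H^4(X,\CC)$.
\item The subspace $F^2_{der}H^4(X,\CC)$ has codimension at least $r$ in $H^4(X,\CC)$.
\end{enumerate}
\end{thmi}

\begin{cori}[Cor. \ref{c1}]
For every $p\geq 2$ there is a projective variety $X$ over $\QQ$, with rational singularities, and a class in $H^{2p}(X,\QQ)\cap F^p_{inf}$ which does not belong to $\Ch^p(X)$. In particular, the conjecture above is false for every $p\geq 2$.
\end{cori}

The proof has two steps. We first consider a product $Z=T\times B$, where $T$ is a smooth hypersurface and $B$ is the weighted projective plane $\PP(1,1,3)$. The homology of the cotangent complex of $B$ is unbounded. This produces virtual bundles on $Z$ whose derived Chern character is nonzero, although it vanishes in de Rham cohomology. Next, we realize these bundles on a product of Grassmannians $G$, embed $Z$ in $G\times B$, and contract $Z$ onto $T$ after one blow-up. The corresponding cohomology classes of $G$ descend to the contraction, and functoriality prevents them from lying in $F^2_{der}$.

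Turning a cohomologically invisible class on a subvariety into an obstruction to descent is the principle of Bloch's example. Our invisible classes are of a different origin. They are obtained from the descent theorem of Corti\~nas, Haesemeyer, Schlichting and Weibel \cite{chsw}, and are of the same nature as the large $K$-groups of singular toric varieties found in \cite{gu,chww}. Comparison with cyclic homology is also the tool by which \cite{bek,mo} relate the Hodge filtration to the extension of $K$-theory classes along thickenings.

\medskip

\textbf{Notations and conventions.} Schemes are separated and of finite type over $\QQ$ unless otherwise stated, and varieties are geometrically integral. Singular cohomology and $\Ch^p$ always refer to the associated complex variety.

The cotangent complex of $Y$ over $\QQ$ is $\LL_Y$. We write
$$\cH_i(Y):=\cH^{-i}(\LL_Y),\qquad \LL_Y^{(l)}:=\tau_{\geq -l}\LL_Y,$$
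so that $\cH_0(Y)=\Omega_Y$ is the sheaf of K\"ahler $1$-forms. Recall that for a smooth morphism $g:Y\to Y'$ one has $\cH_i(Y)\simeq g^*\cH_i(Y')$ for $i\geq 1$, and $\Omega_Y$ is an extension of $\Omega_{Y/Y'}$ by $g^*\Omega_{Y'}$. Symmetric powers are denoted by $S^j$, with $S^{-1}=0$.

\section{Preliminaries and reminders}

\subsection{Three Hodge filtrations}

The definitions of this subsection can be found in \cite{ak,bh,ha}.

Let $Y$ be a projective scheme, embedded in a smooth scheme $U$ with ideal $I$. Its de Rham cohomology $H^*_{dR}(Y)$ is the hypercohomology of the $I$-adic completion $\widehat{\Omega}^\bullet_U$, and there is a functorial isomorphism $H^*_{dR}(Y)\otimes\CC\simeq H^*(Y,\CC)$. The subcomplexes $I^{p-\bullet}\widehat{\Omega}^\bullet_U$, with $I^k=\OO_U$ for $k\leq 0$, induce the \emph{infinitesimal filtration} $F^p_{inf}$ on $H^*_{dR}(Y)$. The first two graded pieces of this filtered complex are
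\begin{equation}\label{e1}
\OO_Y \qquad\text{and}\qquad [\,I/I^2\to \Omega_U|_Y\,]\simeq \LL_Y^{(1)}[-1].
\end{equation}

The projection $\widehat{\Omega}^\bullet_U\to\Omega^\bullet_Y$ induces a map $H^*_{dR}(Y)\to H^*(Y,\Omega_Y^\bullet)$. This map has a canonical retraction, given by pull-back to a smooth proper hypercovering. The filtration $F^p_K$ is the image of $H^*(Y,\Omega_Y^{\geq p})$ under the retraction. As $I^{p-\bullet}\widehat{\Omega}^\bullet_U$ maps to $\Omega_Y^{\geq p}$, we have $F^p_{inf}\subset F^p_K$. The same inclusion holds if one defines $F_K$ by inverse image from $H^*(Y,\Omega_Y^\bullet)$, so this choice does not affect our results.

Let $\dR_Y$ be the derived de Rham complex, completed along its Hodge filtration $F^p\dR_Y$. It is functorial in $Y$ as a filtered object, and its graded pieces are $(\wedge^p\LL_Y)[-p]$. By \cite[Cor. 4.27]{bh} its hypercohomology is $H^*_{dR}(Y)$. The induced filtration is the \emph{derived filtration} $F^p_{der}$, and it is contained in $F^p_{inf}$ by \cite[Prop. 5.2]{bh}.

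The three filtrations commute with extension of the base field, and we use the same notation for them on $H^*(Y,\CC)$. When $Y$ is smooth they all equal the usual Hodge filtration.

The last assertion of the next lemma is known (see \cite[\S 5]{bh}, and \cite[\S 4.1]{to} for perfect complexes over an arbitrary base).

\begin{lem}\label{l1}
Every finite family of vector bundles on a projective scheme $Y$, over $\QQ$ or over $\CC$, is pulled back along a morphism from $Y$ to a product of Grassmannians. Consequently $\Ch^p(Y)\subset F^p_{der}H^{2p}(Y,\CC)$.
\end{lem}

\textit{Proof.} Embed $Y$ in $\PP^k$. A bundle $E$ has a globally generated twist $E(a)$, so it is pulled back from the product of $\PP^k$ and a Grassmannian. For a finite family, take the product of these morphisms. If $G$ is a product of Grassmannians, then $F^pH^{2p}(G,\CC)=H^{2p}(G,\CC)$, and we conclude by functoriality of $F_{der}$. \hfill $\Box$

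\begin{df}\label{d1}
For a projective scheme $Y$, the space of \emph{invisible classes} of $Y$ is
$$V(Y):=\ker\bigl(H^4(Y,F^2\dR_Y)\longrightarrow H^4_{dR}(Y)\bigr).$$
\end{df}

\begin{lem}\label{l2}
Let $Y$ be a projective scheme.
\begin{enumerate}
\item If $Y$ is smooth, or if $H^2(Y,\LL_Y)=H^3(Y,\OO)=0$, then $V(Y)=0$.
\item If $H^3_{dR}(Y)=H^2(Y,\OO)=H^3(Y,\OO)=0$, then $V(Y)\simeq H^2(Y,\LL_Y)$.
\end{enumerate}
\end{lem}

\textit{Proof.} The smooth case is the degeneration of the Hodge spectral sequence. The rest follows from the two exact sequences
$$H^3_{dR}(Y)\to H^3(Y,\dR_Y/F^2)\to V(Y)\to 0,$$
$$H^2(Y,\OO)\to H^2(Y,\LL_Y)\to H^3(Y,\dR_Y/F^2)\to H^3(Y,\OO).$$
\hfill $\Box$

\subsection{$K$-theory and negative cyclic homology}\label{sK}

Let $K$ be non-connective algebraic $K$-theory, let $HN$ be negative cyclic homology relative to $\QQ$, and let $ch:K\to HN$ be the Jones--Goodwillie Chern character. We use two known results.

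The first is the Hochschild--Kostant--Rosenberg decomposition in characteristic zero (see \cite{tv}, and also \cite{ant}). It gives an isomorphism, functorial in $Y$,
\begin{equation}\label{e2}
HN_0(Y)\simeq \prod_{p}H^{2p}(Y,F^p\dR_Y).
\end{equation}
We write $ch_2:K_0(Y)\to H^4(Y,F^2\dR_Y)$ for the component of $ch$ of index $2$. Only the functoriality of $ch_2$ will be needed.

The second is \cite[Thm. 4.6]{chsw}: the homotopy fibre of $ch$ satisfies cdh descent. In particular, let $Y'\to Y$ be a proper morphism which is an isomorphism outside a closed subscheme $Y_1\subset Y$, and put $Y_1'=Y_1\times_YY'$. Then the fibre of $ch$ sends the square formed by $Y$, $Y'$, $Y_1$ and $Y_1'$ to a homotopy cartesian square.

\subsection{Uniform Serre vanishing}

\begin{lem}\label{l3}
Let $Y$ be a projective scheme, $A$ an ample line bundle and $\Theta$ a globally generated line bundle on $Y$. Let $\cS=\bigoplus_{j\geq 0}\cS_j$ be a graded $\OO_Y$-algebra of finite type with $\cS_0=\OO_Y$, and let $M$ be a graded $\cS$-module of finite type. There is an integer $e_0$ such that
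$$H^a(Y,M_j\otimes A^{je}\otimes\Theta^{d})=0$$
for all $a\geq 1$, $j\geq 1$, $e\geq e_0$ and $d\geq 0$.
\end{lem}

\textit{Proof.} Suppose that $\cS_1,\dots,\cS_h$ generate $\cS$, and choose $c$ such that $\cS_j\otimes A^{jc}$ is globally generated for $1\leq j\leq h$. Then $\bigoplus_{j}\bigoplus_{d\geq 0}M_j\otimes A^{jc}\otimes\Theta^d$ is a module of finite type over a polynomial algebra $\OO_Y[x_1,\dots,x_k]$, that is, a coherent sheaf on $Y\times\Aff^k$. By Serre vanishing for the projective morphism $Y\times\Aff^k\to\Aff^k$, there is $c'\geq 0$ such that its twist by $A^{c''}$ has no higher cohomology for any $c''\geq c'$. Take $e_0=c+c'$. \hfill $\Box$

\section{Invisible Chern classes}

\subsection{A product with invisible classes}

We fix the integers $m,r\geq 1$ for the rest of the paper.

Let $B=\PP(1,1,3)$ be the projective cone over the twisted cubic, and let $b$ be its vertex. It is the quotient of $\PP^2$ by $\mu_3$ acting on the last coordinate. So $B$ is a rational surface with rational singularities, it has no odd cohomology, and $H^a(B,\OO)=0$ for $a>0$.

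The sheaf $\Omega_B$ maps to the invariant part of the direct image of $\Omega_{\PP^2}$, with kernel and cokernel supported at $b$. Hence $H^2(B,\Omega_B)$ is a direct summand of $H^2(\PP^2,\Omega_{\PP^2})$, and is zero.

For $i\geq 1$ the sheaf $\cH_i(B)$ is supported at $b$. We denote by $D_i$ the finite dimensional space of its sections. We then have $H^a(B,\LL_B)=H^a(B,\Omega_B)$ for $a\geq 0$, and $H^{-i}(B,\LL_B)=D_i$ for $i\geq 1$. By Lemma \ref{lapp} of the appendix, infinitely many of the $D_i$ are nonzero. We choose an integer $n$ such that
$$n\geq 5,\qquad n>m+2,\qquad D_{n-2}\neq 0.$$

Let $T\subset\PP^{n+1}$ be a smooth hypersurface, of degree so large that $\dim H^n(T,\OO)\geq r$. By the Lefschetz theorem,
\begin{equation}\label{e3}
\begin{gathered}
H^a(T,\OO)=0\quad (0<a<n),\\
H^2(T,\Omega_T)=H^3(T,\Omega_T)=0,\qquad H^1_{dR}(T)=H^3_{dR}(T)=0.
\end{gathered}
\end{equation}
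We set $Z:=T\times B$, and denote by $q:Z\to T$ the projection.

\begin{prop}\label{p1}
The variety $Z$ has the following properties.
\begin{enumerate}
\item $H^a(Z,\OO)=0$ for $0<a<n$.
\item $H^{2+i}(Z,\cH_i(Z))=0$ for $0\leq i\leq m$.
\item $V(Z)\simeq H^n(T,\OO)\otimes D_{n-2}$. In particular $\dim V(Z)\geq r$.
\end{enumerate}
\end{prop}

\textit{Proof.} We use the K\"unneth formula and (\ref{e3}), which give (1) at once. For (2) we have
$$H^2(Z,\Omega_Z)=H^2(T,\Omega_T)\oplus H^2(B,\Omega_B)=0.$$
For $1\leq i\leq m$ we have $H^{2+i}(Z,\cH_i(Z))=H^{2+i}(T,\OO)\otimes D_i$, which vanishes because $2+i<n$.

Finally $H^3_{dR}(Z)=0$, so Lemma \ref{l2} identifies $V(Z)$ with
$$H^2(Z,\LL_Z)=H^2(T,\Omega_T)\oplus H^2(B,\LL_B)\oplus\bigl(H^n(T,\OO)\otimes H^{2-n}(B,\LL_B)\bigr).$$
The first two summands are zero, and $H^{2-n}(B,\LL_B)=D_{n-2}$. \hfill $\Box$

\subsection{Realization on Grassmannians}

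\begin{prop}\label{p2}
There exist a product of Grassmannians $G$ and a morphism $f:Z\to G$ such that the image of
$$f^*:H^4(G,F^2\dR_G)\longrightarrow H^4(Z,F^2\dR_Z)$$
contains $V(Z)$.
\end{prop}

\textit{Proof.} We first show that every $\xi\in V(Z)$ is of the form $ch_2(\gamma)$ with $\gamma\in K_0(Z)$. Let $B'\to B$ be the blow-up of $b$, with exceptional curve $C$. For $\Phi=K$ or $HN$, form the homotopy fibre product
$$\Phi^\flat:=\Phi(T\times B')\times_{\Phi(T\times C)}\Phi(T\times\{b\}).$$
By cdh descent (\S\ref{sK}), $ch$ induces an equivalence between the fibres of $K(Z)\to K^\flat$ and of $HN(Z)\to HN^\flat$.

The surface $B'$ is ruled, and $C$ is a section of the ruling, so $C$ is a retract of $B'$. Hence $HN(T\times B')\to HN(T\times C)$ is surjective on all homotopy groups, and the map
$$\pi_0(HN^\flat)\longrightarrow HN_0(T\times B')\oplus HN_0(T\times\{b\})$$
is injective.

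Regard $\xi$ as an element of $HN_0(Z)$ through (\ref{e2}), with zero components for $p\neq 2$. Its pull-backs to $T\times B'$ and $T\times\{b\}$ are invisible classes on smooth projective varieties, so they vanish. Thus $\xi$ maps to zero in $\pi_0(HN^\flat)$. It therefore lifts to the fibre of $HN(Z)\to HN^\flat$, and hence to the fibre of $K(Z)\to K^\flat$. The image $\gamma\in K_0(Z)$ of such a lift satisfies $ch_2(\gamma)=\xi$.

As $Z$ is projective, $\gamma$ is a difference of classes of vector bundles. Apply Lemma \ref{l1} to the finitely many bundles obtained in this way from a basis of $V(Z)$. The functoriality of $ch_2$ gives the result. \hfill $\Box$

\section{Contractions}

We fix $f$ as in Proposition \ref{p2}. After adding a factor $\PP^{n+1}$ to $G$, we may assume that one component of $f$ is $Z\to T\subset\PP^{n+1}$. Set
$$P:=G\times B.$$
Then $f$ and the projection to $B$ define a closed immersion $Z\hookrightarrow P$ of smooth $B$-schemes. We denote its ideal by $I_Z$ and its normal bundle by $N_0$.

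Let $\Theta$ be the pull-back to $P$ of $\OO_{\PP^{n+1}}(1)$. Let $A$ be a very ample line bundle on $P$ such that $I_Z\otimes A$ is globally generated. For integers $e\geq 2$ and $d\geq 0$, to be chosen below, we put
$$H:=A^e\otimes\Theta^d,\qquad N:=N_0\otimes H^{-1}|_Z.$$
The line bundle $H$ is very ample. Since $N_0^*\otimes A$ is globally generated, $N^*$ is globally generated and ample.

\subsection{The linear model}

We consider the total space of $N$ and two of its contractions,
$$\cN:=\Spec_Z\bigoplus_{j\geq 0}S^jN^*\ \stackrel{\nu}{\longrightarrow}\ \cC:=\Spec_T\bigoplus_{j\geq 0}q_*S^jN^*\ \longrightarrow\ \cC_0:=\Spec\,H^0(\cN,\OO).$$
The global sections of $N^*$ embed $\cN$ as a closed subscheme of some $Z\times\Aff^k$. The schemes $\cC$ and $\cC_0$ are the Stein factorizations of the proper maps $\cN\to T\times\Aff^k$ and $\cN\to\Aff^k$, so they are of finite type.

The inverse image in $\cN$ of the vertex of $\cC_0$ is, as a set, the zero section $Z$. As $N^*$ is ample, every complete curve in $\cN$ lies in $Z$. Hence both morphisms above are isomorphisms over the complement of the vertex, and $\nu$ restricts to $q$ on $Z$.

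\begin{prop}\label{p3}
The integers $e$ and $d$ can be chosen so that the following hold.
\begin{enumerate}
\item $H^1(Z,T_{Z/B}\otimes S^jN^*)=0$ for $j\geq 1$, and $H^1(Z,N\otimes S^jN^*)=0$ for $j\geq 2$.
\item $R^a\nu_*\OO_\cN=0$ for $a\geq 1$.
\item $H^{2+i}(\cN,\cH_i(\cN))=0$ for $0\leq i\leq m$.
\item $H^{3+i}(\cC,\cH_i(\cC))=0$ for $0\leq i\leq m$.
\end{enumerate}
\end{prop}

\textit{Proof.} Let $\mathcal{F}$ run through the sheaves $\OO_Z$, $T_{Z/B}$, $\cH_0(Z),\dots,\cH_m(Z)$. We apply Lemma \ref{l3} on $Z$ to the graded modules over $\bigoplus_j S^jN_0^*$ whose parts of weight $j\geq 0$ are
$$\mathcal{F}\otimes S^jN_0^*,\qquad N_0^*\otimes S^{j-1}N_0^*,\qquad N_0\otimes S^{j+1}N_0^*.$$
We obtain an integer $e\geq 2$ such that, for all $d,d'\geq 0$ and $j\geq 1$, the sheaves
\begin{equation}\label{e4}
\mathcal{F}\otimes S^jN^*\otimes\Theta^{d'},\qquad N^*\otimes S^{j-1}N^*,\qquad N\otimes S^{j+1}N^*
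\end{equation}
have no higher cohomology on $Z$. We fix this $e$. Assertion (1) then holds for every $d$, and we check that the same is true of (2) and (3).

Taking $\mathcal{F}=\OO_Z$ and $d'$ large, the Leray spectral sequence shows that $R^aq_*S^jN^*=0$ for $a,j\geq 1$. This also holds for $j=0$, since $H^a(B,\OO)=0$. As $\cC$ is affine over $T$, this proves (2).

The morphism $\cN\to Z$ is smooth and affine. For $i\geq 1$, the direct image of $\cH_i(\cN)$ on $Z$ is $\bigoplus_j\cH_i(Z)\otimes S^jN^*$. For $i=0$ it is an extension of $\bigoplus_jN^*\otimes S^{j-1}N^*$ by $\bigoplus_j\Omega_Z\otimes S^jN^*$. By (\ref{e4}), only the term $j=0$ can have higher cohomology. So (3) follows from Proposition \ref{p1}(2).

It remains to choose $d$ so that (4) holds. We have
$$\cC=\Spec_T\bigoplus_j\cS_j\otimes\OO_T(jd),$$
where the graded algebra $\cS$ does not depend on $d$, and $\cS_0=\OO_T$. The group $\Gm$ acts on $\cC$ over $T$, and we regard equivariant coherent sheaves on $\cC$ as graded modules on $T$. Write $\cH_i(\cC/T)=\cH^{-i}(\LL_{\cC/T})$. The triangle $\Omega_T\otimes\OO_\cC\to\LL_\cC\to\LL_{\cC/T}$ has a boundary map
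$$\delta:\cH_1(\cC/T)\longrightarrow\Omega_T\otimes\OO_\cC.$$
It gives $\cH_i(\cC)\simeq\cH_i(\cC/T)$ for $i\geq 2$, $\cH_1(\cC)\simeq\ker\delta$, and an exact sequence
$$0\to\operatorname{coker}\delta\to\Omega_\cC\to\cH_0(\cC/T)\to 0.$$

The modules $\cH_i(\cC/T)$, $\ker\delta$ and $\operatorname{coker}\delta$ are functorial for isomorphisms over open subsets of $T$. A unit $u$ on such an open subset acts on $\cC$ through $\Gm$, and acts on the weight $j$ part of each of these modules by $u^j$. Now $\cC$ is obtained from $\Spec_T\,\cS$ by regluing with a cocycle of $\OO_T(d)$. So each of these modules has the form $\bigoplus_jM_j\otimes\OO_T(jd)$, for a graded $\cS$-module $M$ of finite type which does not depend on $d$.

By Lemma \ref{l3} on $T$, for $d$ large the parts of positive weight of $\cH_0(\cC),\dots,\cH_m(\cC)$ have no higher cohomology. The complex $\LL_{\cC/T}$ has only positive weights. So the part of weight zero of $\cH_i(\cC)$ is $0$ for $i\geq 1$, and is $\Omega_T$ for $i=0$. Since $H^3(T,\Omega_T)=0$, this proves (4). \hfill $\Box$

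\medskip

From now on $e$ and $d$ are fixed as in Proposition \ref{p3}.

\subsection{The projective varieties}

Let $s$ be a general section of $H$ on $P$, and let $W\subset Z$ be the zero scheme of $s|_Z$. By Bertini's theorem, the fibre $W_b$ is a smooth divisor in $T\times\{b\}$, and $W\setminus W_b$ is smooth. In particular $W$ is smooth over a neighbourhood of $b$ in $B$. Let
$$\varepsilon:\tX\longrightarrow P$$
be the blow-up of $W$, with exceptional divisor $E$. Then $\tX\to B$ is smooth over a neighbourhood of $b$, and $\tX$ is smooth away from the fibre $\tX_b$. Thus $\tX$ is a normal rational variety with rational singularities, and $H^a(\tX,\OO)=0$ for $a\geq 1$.

\begin{prop}\label{p4}
One has $V(\tX)=0$, and $H^3(\tX,\LL^{(l)}_{\tX})=0$ for every $l\geq 0$.
\end{prop}

\textit{Proof.} For $i\geq 1$ the sheaf $\cH_i(\tX)$ is the pull-back of $\cH_i(B)$, so it is an iterated extension of copies of $\OO_{\tX_b}$. The fibre $\tX_b$ is the blow-up of $G$ along $W_b$, which is smooth and rational. These sheaves therefore have no higher cohomology. For $a=2,3$ we get
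$$H^a(\tX,\LL_{\tX})\simeq H^a(\tX,\LL^{(l)}_{\tX})\simeq H^a(\tX,\Omega_{\tX}).$$
By Lemma \ref{l2} it is enough to show that these groups vanish.

We have the blow-up formula
$$\varepsilon_*\Omega_{\tX}=\Omega_P,\qquad R^1\varepsilon_*\Omega_{\tX}=\OO_W\cdot c_1(\OO(E))\simeq\OO_W,\qquad R^a\varepsilon_*\Omega_{\tX}=0\quad(a\geq 2).$$
Indeed, this is an \'etale local statement on $P$, and it is classical where $P$ and $W$ are smooth. Near the fibre over $b$, the pair $(P,W)$ is \'etale locally the product of $B$ with a smooth pair, and the statement follows from the classical case by the K\"unneth formula.

For $a=2,3$ we have $H^a(P,\Omega_P)=H^a(G,\Omega_G)\oplus H^a(B,\Omega_B)=0$. Moreover $H^a(Z,H^{-1})=0$ for $a<n+2$, by Kodaira vanishing on the finite cover $T\times\PP^2$ of $Z$. Together with Proposition \ref{p1}(1), this gives $H^1(W,\OO)=H^2(W,\OO)=0$. The Leray spectral sequence now shows that $H^a(\tX,\Omega_{\tX})=0$ for $a=2,3$. \hfill $\Box$

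\medskip

Since $W$ is a Cartier divisor in $Z$, the strict transform of $Z$ is isomorphic to $Z$. We use it to regard $Z$ as a subvariety of $\tX$. If $x_1,\dots,x_c$ are local equations of $Z$ in $P$, then $x_1/s,\dots,x_c/s$ are local equations of $Z$ in $\tX$. This shows that the normal bundle of $Z$ in $\tX$ is $N$, and that $\varepsilon^*A(-E)$ is generated by its global sections outside $Z$. The morphism $\tX\to B$ is smooth along $Z$. We know this near $\tX_b$, and elsewhere its differential is surjective because $Z\to B$ is smooth.

The line bundle $\varepsilon^*H(-E)$ is globally generated, since the ideal of $W$ is $I_Z+(s)$, and it is trivial on $Z$. Let $\Gamma\subset\tX$ be an integral curve which is not contained in $Z$. If $\varepsilon$ contracts $\Gamma$, then $-E\cdot\Gamma>0$. If not, then $\varepsilon^*A(-E)$ has nonnegative degree on $\Gamma$, and $\varepsilon^*(A^{e-1}\otimes\Theta^d)$ has positive degree. In both cases $\varepsilon^*H(-E)$ has positive degree on $\Gamma$.

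The Stein factorization of the morphism defined by $\varepsilon^*H(-E)$ is therefore a morphism
$$\pi_0:\tX\longrightarrow X_0$$
onto a normal projective variety, which contracts $Z$ to a point $x$ and is an isomorphism elsewhere.

\begin{df}\label{d2}
The variety $X$ is the Stein factorization of the morphism $\tX\to X_0\times\PP^{n+1}$. The resulting morphisms are denoted by
$$\tX\stackrel{\pi}{\longrightarrow}X\stackrel{\rho}{\longrightarrow}X_0.$$
\end{df}

The variety $X$ is normal, projective and rational, and $\pi$ and $\rho$ are isomorphisms over $X_0\setminus\{x\}$. The morphism $\pi$ contracts the fibres of $q$, and $q_*\OO_Z=\OO_T$. Hence $\pi|_Z=\iota\circ q$ for a morphism $\iota:T\to X$. It is a closed immersion, because its composite with $X\to\PP^{n+1}$ is one.

\subsection{Comparison with the linear model}

Let $R$ be the completed local ring of $X_0$ at $x$. A subscript $R$ denotes base change to $\Spec\,R$. The first step of the next proof is Grauert's linearization argument (see \cite{gr}), carried out relative to $B$.

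\begin{prop}\label{p5}
The ring $R$ is isomorphic to the completed local ring of $\cC_0$ at its vertex. There are isomorphisms of $R$-schemes
$$\tX_R\simeq\cN_R,\qquad X_R\simeq\cC_R,$$
compatible with $\pi$ and $\nu$. For every $i\geq 0$, they identify the pull-backs of $\cH_i(\tX)$ and $\cH_i(\cN)$, and those of $\cH_i(X)$ and $\cH_i(\cC)$.
\end{prop}

\textit{Proof.} Let $Z_j$ be the $j$-th infinitesimal neighbourhood of $Z$ in $\tX$. Since $Z$ is smooth over $B$, the obstruction to a $B$-retraction $Z_1\to Z$ lies in $H^1(Z,T_{Z/B}\otimes N^*)=0$. So there is a $B$-morphism $Z_1\to\cN$ which is the identity on $Z$ and on the conormal bundles.

For $j\geq 2$, since $\cN$ is smooth over $B$, the obstruction to extending such a morphism from $Z_{j-1}$ to $Z_j$ lies in
$$H^1\bigl(Z,(T_{Z/B}\oplus N)\otimes S^jN^*\bigr).$$
This group is zero by Proposition \ref{p3}(1). We obtain a morphism between the formal completions of $\tX$ and $\cN$ along $Z$. It induces the identity of the associated graded algebra $\bigoplus_jS^jN^*$, so it is an isomorphism.

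By the theorem on formal functions, the two completed local rings are the rings of global functions on these formal schemes, so they are isomorphic. Grothendieck's existence theorem \cite[\S 5]{ega} then gives $\tX_R\simeq\cN_R$. Under this isomorphism, the proper surjections $\pi_R$ and $\nu_R$ have the same fibres: the fibres of $q$, and the points outside $Z$. Both push the structure sheaf forward to the structure sheaf. Their targets are thus the same quotient ringed space, and $X_R\simeq\cC_R$.

Finally, let $Y$ be one of $\tX$, $X$, $\cN$, $\cC$, and let $u:Y_R\to Y$ be the projection. We must see that $u^*\cH_i(Y)$ depends only on the $R$-scheme $Y_R$. The morphism $u$ is regular, by excellence. So $\LL_{Y_R/Y}$ is concentrated in degree zero (see \cite{an}), and $u^*\cH_i(Y)\simeq\cH^{-i}(\LL_{Y_R/\QQ})$ for $i\geq 1$. For $i=0$, the completion of $u^*\Omega_Y$ along the closed fibre is the limit of the sheaves of differentials of the infinitesimal neighbourhoods of that fibre. As $Y_R$ is proper over $R$, this completion determines $u^*\Omega_Y$. \hfill $\Box$

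\begin{cor}\label{c0}
The variety $X$ has rational singularities. For $0\leq l\leq m$,
$$\bigl(R^2\pi_{0*}\LL^{(l)}_{\tX}\bigr)_x=0\qquad\text{and}\qquad\bigl(R^3\rho_*\LL^{(l)}_X\bigr)_x=0.$$
\end{cor}

\textit{Proof.} The ring $R$ is faithfully flat over $\OO_{X_0,x}$. By flat base change and Proposition \ref{p5}, assertions (2), (3) and (4) of Proposition \ref{p3} give
$$R^a\pi_*\OO_{\tX}=0,\qquad \bigl(R^{2+i}\pi_{0*}\cH_i(\tX)\bigr)_x=0,\qquad \bigl(R^{3+i}\rho_*\cH_i(X)\bigr)_x=0,$$
for $a\geq 1$ and $0\leq i\leq m$. Since $\tX$ has rational singularities, the first vanishing shows that $X$ has too. The other two give the second assertion, by the hypercohomology spectral sequence. \hfill $\Box$

\section{Hodge classes}

\subsection{The two filtrations in degree four}

We can now prove the main theorem.

\begin{thm}\label{t1}
The variety $X$ of Definition \ref{d2} is a normal projective variety over $\QQ$, rational and with rational singularities. It has the following properties.
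\begin{enumerate}
\item One has $H^4(X,\OO_X)=0$, and $H^3(X,\LL_X^{(l)})=0$ for $0\leq l\leq m$. In particular $F^2_{inf}H^4(X,\CC)=H^4(X,\CC)$.
\item The subspace $F^2_{der}H^4(X,\CC)$ has codimension at least $r$ in $H^4(X,\CC)$.
\end{enumerate}
\end{thm}

\textit{Proof.} We have seen that $X$ is rational with rational singularities, so $H^4(X,\OO_X)=0$.

Fix $l\leq m$, and let $g:Y\to X_0$ be either $\pi_0$ or $\rho$. The complex $Rg_*\LL_Y^{(l)}$ lies in degrees $\geq -l$, so the natural map to it from $\LL_{X_0}$ factors through a map
$$\LL_{X_0}^{(l)}\longrightarrow Rg_*\LL_Y^{(l)}.$$
The cone of this map is supported at $x$. Its cohomology sheaf in degree $a\geq 1$ is $R^ag_*\LL_Y^{(l)}$, because the source lies in degrees $\leq 0$. We get an exact sequence
$$\bigl(R^2g_*\LL_Y^{(l)}\bigr)_x\to H^3(X_0,\LL_{X_0}^{(l)})\to H^3(Y,\LL_Y^{(l)})\to\bigl(R^3g_*\LL_Y^{(l)}\bigr)_x.$$
For $Y=\tX$, the first term vanishes by Corollary \ref{c0} and the third by Proposition \ref{p4}. Hence $H^3(X_0,\LL_{X_0}^{(l)})=0$. For $Y=X$, the last term vanishes by Corollary \ref{c0}. Hence $H^3(X,\LL_X^{(l)})=0$.

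Take $l=1$. By (\ref{e1}), the quotient of the completed de Rham complex by the second step of the infinitesimal filtration has no hypercohomology in degree $4$. So $F^2_{inf}H^4_{dR}(X)=H^4_{dR}(X)$, which proves (1).

We turn to (2). By Proposition \ref{p2} there is a linear map $V(Z)\to H^4(G,F^2\dR_G)$ whose composite with $f^*$ is the inclusion. The composite $Z\subset\tX\to G$ is $f$. Pulling back to $\tX$, we therefore obtain a linear map
$$\beta:V(Z)\longrightarrow H^4(\tX,F^2\dR_{\tX}),\qquad \beta(\xi)|_Z=\xi.$$
The de Rham class $[\beta(\xi)]\in H^4_{dR}(\tX)$ restricts to zero on $Z$, by the definition of $V(Z)$.

The space $X_0(\CC)$ is obtained from $\tX(\CC)$ by collapsing $Z(\CC)$ to a point. So the image of $H^4_{dR}(X_0)\to H^4_{dR}(\tX)$ is the kernel of the restriction to $Z$. Lift the classes $[\beta(\xi)]$ linearly to $X_0$, and pull them back by $\rho$. This gives a linear map
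$$\alpha:V(Z)\longrightarrow H^4_{dR}(X),\qquad \pi^*\alpha(\xi)=[\beta(\xi)],\qquad \iota^*\alpha(\xi)=0,$$
where the last equality holds because $\rho\circ\iota$ is constant.

Suppose that $\alpha(\xi)$ lies in $F^2_{der}$, and choose a lift $\widetilde{\alpha}\in H^4(X,F^2\dR_X)$. The classes $\pi^*\widetilde{\alpha}$ and $\beta(\xi)$ have the same image in de Rham cohomology, so they are equal because $V(\tX)=0$. Likewise $\iota^*\widetilde{\alpha}=0$, because $V(T)=0$. Therefore
$$\xi=\beta(\xi)|_Z=(\pi^*\widetilde{\alpha})|_Z=q^*\iota^*\widetilde{\alpha}=0.$$
Thus $\alpha$ embeds $V(Z)$ in $H^4_{dR}(X)/F^2_{der}$. Assertion (2) follows from Proposition \ref{p1}(3), after extending scalars to $\CC$. \hfill $\Box$

\subsection{Counterexamples in every codimension}

\begin{cor}\label{c1}
For every $p\geq 2$, the variety $X_p:=X\times\PP^{p-2}$ carries a class in
$$H^{2p}(X_p,\QQ)\cap F^p_{inf}\ \subset\ H^{2p}(X_p,\QQ)\cap F^p_K$$
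which does not belong to $\Ch^p(X_p)$. For $p=2$, the subspace $\Ch^2(X)$ has codimension at least $r$ in $H^4(X,\QQ)\cap F^2_{inf}=H^4(X,\QQ)$.
\end{cor}

\textit{Proof.} The last assertion follows from Theorem \ref{t1} and Lemma \ref{l1}.

Rational classes span $H^4(X,\CC)$, so there is a class $a\in H^4(X,\QQ)$ which lies in $F^2_{inf}$ but not in $F^2_{der}$. Let $h$ be the hyperplane class of $\PP^{p-2}$. The infinitesimal filtration is compatible with external products, so $a\times h^{p-2}\in F^p_{inf}$.

Multiplication by the powers of $h$ gives an isomorphism
$$\bigoplus_{i=0}^{p-2}R\Gamma(X,\dR_X/F^{p-i})[-2i]\simeq R\Gamma(X_p,\dR_{X_p}/F^p),$$
as one checks on graded pieces by the K\"unneth formula. Hence $a\times h^{p-2}$ does not lie in $F^p_{der}$. By Lemma \ref{l1} it does not lie in $\Ch^p(X_p)$. \hfill $\Box$

\begin{rmk}
\emph{The restriction $p\geq 2$ is necessary. Indeed $F^1_{inf}H^2$ is the kernel of $H^2(X,\CC)\to H^2(X_\CC,\OO)$, and by the exponential sequence its rational classes are rational multiples of first Chern classes.}
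\end{rmk}

\begin{rmk}
\emph{The classes $\alpha(\xi)$ become combinations of Chern classes on $\tX$, so they have no bearing on the Hodge conjecture for smooth varieties. Our examples also leave open the form of the conjecture which uses $F_{der}$ over $\overline{\QQ}$. Since $m$ is arbitrary, they do show that in this form $\LL_X$ cannot be replaced by any fixed truncation, even for $p=2$.}
\end{rmk}

\begin{appendix}

\section{The cotangent complex of the cone over the twisted cubic}

We prove here the fact used to choose the integer $n$. An affine neighbourhood of $b$ in $B$ is the spectrum of the graded ring
$$\Lambda=\bigoplus_{j\geq 0}\QQ[y,z]_{3j},$$
where the $j$-th summand has weight $j$. For $i\geq 1$ we have $D_i=H^{-i}(\LL_\Lambda)$.

\begin{lem}\label{lapp}
The space $D_i$ is nonzero for infinitely many $i$.
\end{lem}

\textit{Proof.} The Hilbert series of $\Lambda$ is
$$h(t)=\sum_{j\geq 0}(3j+1)t^j=\frac{1+2t}{(1-t)^2}.$$
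Adding generators one weight at a time, choose a resolution of $\Lambda$ by a commutative dg-algebra which is free on a bigraded vector space $U$. The space $U$ has only positive weights, and is finite dimensional in each weight. Let $g_w$ be the Euler characteristic of its part of weight $w$, and put $g(t)=\sum_wg_wt^w$.

Taking Euler characteristics in the resolution gives $h(t)=\prod_w(1-t^w)^{-g_w}$. Thus $\log h(t)=\sum_{k\geq 1}g(t^k)/k$, and by M\"obius inversion
$$g(t)=\log h(t)+\sum_{k\geq 2}\frac{\mu(k)}{k}\log h(t^k).$$
The last sum converges to a holomorphic function on the disc $|t|<2^{-1/2}$. Since $h$ has a simple zero at $t=-1/2$, the function $h(t)g(t)$ has a logarithmic branch point there. In particular it is not a rational function.

The complex $\LL_\Lambda$ is represented by $\Lambda\otimes U$, with a differential which preserves weights. So $h(t)g(t)$ is the alternating sum of the Hilbert series of the modules $H^{-i}(\LL_\Lambda)$, for $i\geq 0$. Each of these modules is of finite type over $\Lambda$, and so has a rational Hilbert series. Infinitely many of them must therefore be nonzero. \hfill $\Box$

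\end{appendix}

\end{document}
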